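# The decomposition of tensor products of complementary series in real rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple Lie group of real rank one. We prove that a tensor product of complementary series of $G$, spherical or not, is the direct sum of the corresponding tensor product of unitary principal series and an explicit finite sum of complementary series. This determines every non-tempered component and its multiplicity. An analogous decomposition holds when one of two factors is an arbitrary nontrivial irreducible unitary representation. For products of arbitrary irreducible unitary representations, we determine the non-tempered part and show that the projections onto its constituents are multidifferential operators.

## 1. Introduction

### 1.1. Notation

Let $G$ be a connected simple Lie group with finite centre and real rank one. Fix a maximal compact subgroup $K$ and a minimal parabolic subgroup $P=MAN$. Let $\bar N$ be opposite to $N$, and let $w\in K$ represent the nontrivial Weyl group element. Choose $H\in\mathfrak a$ so that $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$, where $\mathfrak g_j$ is the $j$-eigenspace of $\operatorname{ad}H$ and $\mathfrak g_1\neq0$. Put
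$$a_t=\exp tH,\qquad t(ma_tn)=t,\qquad 2\rho=\dim\mathfrak g_1+2\dim\mathfrak g_2 .$$

The group $\bar N$ has dilations $\delta_{e^{-t}}x=a_txa_{-t}$, with Jacobian $e^{-2\rho t}$, and an $M$-invariant homogeneous norm $|x|$. Let $\mathcal P_k(\bar N^r)$ be the $M$-module of complex polynomials on $\bar N^r$ that are homogeneous of degree $k$ for these dilations. In particular,
$$\mathcal P_k:=\mathcal P_k(\bar N)\cong\bigoplus_{i+2j=k}S^i(\mathfrak g_{1,\mathbb C})\otimes S^j(\mathfrak g_{2,\mathbb C}).$$

For a smooth $P$-module $E$, let
$$\operatorname{ind}E=\{f\in C^\infty(G,E): f(gp)=p^{-1}f(g)\},$$
with $G$ acting by left translation. The symbol $\operatorname{Ind}$ denotes unitary induction.

For a finite-dimensional unitary representation $(\sigma,V_\sigma)$ of $M$, put $\sigma_\mu(ma_tn)=e^{\mu t}\sigma(m)$ and $I(\sigma,\mu)=\operatorname{ind}\sigma_\mu$. If $I(\sigma,\mu)$ is unitarizable, $\pi_{\sigma,\mu}$ denotes its unitary completion. Thus $\pi_{\sigma,\rho}$ is a unitary principal series.

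A *complementary series* is an irreducible $\pi_{\sigma,\mu}$ with $\mu<\rho$. The symmetry $\mu\leftrightarrow2\rho-\mu$ covers the other half of the range. We write $\pi_\mu=\pi_{1,\mu}$, as in [Z]. *Tempered* means weakly contained in $L^2(G)$.

### 1.2. Previous results

Zhang [Z] proved that $\pi_\alpha\otimes\pi_\beta$ contains

- $\pi_{\alpha+\beta+2j}$ for $SO_0(n,1)$, if $\alpha+\beta+2j<\rho$;
- $\pi_{\alpha+\beta}$ for $SU(n,1)$, if $\alpha+\beta<n$;
- $\pi_{\alpha+\beta}$ for $Sp(n,1)$, if $\alpha+\beta<2n-1$.

He asked for the discrete components for $SU(n,1)$, $Sp(n,1)$ and $F_{4(-20)}$, and for bounded invariant bidifferential operators for these groups.

Full decompositions are known for $SL(2,\mathbb R)$ (Pukánszky [P], Repka [R]) and $SL(2,\mathbb C)$ (Naimark [Na]). Products of two spherical representations of $SO_0(n,1)$ are treated by Dobrev, Mack, Petkova, Petrova and Todorov [D]; see also Penedones, Salehi Vaziri and Sun [PSS]. I claim no novelty in these cases.

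For two unitary principal series of any rank one group, Martin [M1] determined the continuous spectrum. The product of a unitary principal series with an arbitrary irreducible unitary representation was decomposed by Martin [M2] for $\mathrm{Spin}(4,1)$, and by Afentoulidis-Almpanis and Liu [AL] for $\mathrm{Spin}(n,1)$. The latter authors leave the case of a complementary series factor as an ongoing investigation.

### 1.3. New results

**Theorem 1.** Let $r\ge2$, and let $\pi_{\sigma_1,\alpha_1},\dots,\pi_{\sigma_r,\alpha_r}$ be complementary series. Put $\sigma=\bigotimes\sigma_i$ and $\alpha=\sum\alpha_i$. Then
$$\bigotimes_{i=1}^r\pi_{\sigma_i,\alpha_i}\ \cong\ \bigotimes_{i=1}^r\pi_{\sigma_i,\rho}\ \oplus\bigoplus_{0\le k<\rho-\alpha}\pi_{\sigma\otimes\mathcal P_k(\bar N^{r-1}),\ \alpha+k}.$$
The first summand is tempered. The rest is a finite sum of complementary series: for $k<\rho-\alpha$ and every irreducible $\eta\subset\sigma\otimes\mathcal P_k(\bar N^{r-1})$, the representation $I(\eta,\alpha+k)$ is irreducible and unitarizable.

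For $r=2$, the first summand is $\operatorname{Ind}_{MA}^G\sigma$. Its irreducible subrepresentations are exactly the discrete series $\pi'$ with $\operatorname{Hom}_M(\sigma,\pi')\ne0$.

In the setting of [Z], the theorem reads
$$\boxed{\ \pi_\alpha\otimes\pi_\beta\ \cong\ L^2(G/MA)\ \oplus\bigoplus_{0\le k<\rho-\alpha-\beta}\pi_{\mathcal P_k,\ \alpha+\beta+k}\ }$$
Decomposing $\mathcal P_k$ gives the following. In each case only parameters smaller than $\rho$ are kept.

- **$SO_0(n,1)$**, $\rho=\frac{n-1}2$. The non-tempered components are the $\pi_{\mathcal Y^p,\,\alpha+\beta+p+2j}$, each occurring once. Here $\mathcal Y^p$ is the space of harmonic polynomials of degree $p$ on $\mathbb R^{n-1}$.
- **$SU(n,1)$**, $n\geq2$, $\rho=n$. They are the $\pi_{\mathcal Y^{p,p'},\,\alpha+\beta+p+p'+2j}$, with multiplicity $j+1$. Here $\mathcal Y^{p,p'}$ is the space of harmonic polynomials of bidegree $(p,p')$ on $\mathbb C^{n-1}$.
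- **$Sp(n,1)$**, $n\geq2$, $\rho=2n+1$. The $M$-invariant polynomials on $\bar N$ are freely generated in degrees $2$ and $4$. So the spherical non-tempered components are the $\pi_{\alpha+\beta+2j}$, with multiplicity $\lfloor j/2\rfloor+1$.
- **$F_{4(-20)}$**, $\rho=11$. Here $\alpha,\beta>6$ by [Ko], so $\pi_\alpha\otimes\pi_\beta\cong L^2(G/MA)$ always.

To state the more general results, let $(\pi,\mathcal H)$ be irreducible, unitary and non-tempered. Its smooth vectors $\mathcal H^\infty$ form the unique irreducible subrepresentation of some $I(\sigma,\alpha)$, with $\sigma$ irreducible and $0\le\alpha<\rho$. We call $(\sigma,\alpha)$ the *parameter* of $\pi$.

For $v\in\mathcal H^\infty$, let $v_k\in\mathcal P_k\otimes V_\sigma$ be the part of degree $k$ in the Taylor series of $v|_{\bar N}$ at $1$. Define the $M$-module
$$J_k(\pi)=\{v_k:v\in\mathcal H^\infty\}.$$
For a complementary series, $J_k(\pi)=\mathcal P_k\otimes\sigma$. In general, for $\alpha+k<\rho$, it is the degree $k$ part of an irreducible lowest weight module (Lemma 4(c)).

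**Theorem 2.** Let $\pi$ be a nontrivial irreducible unitary representation, and let $\pi_{\tau,\beta}$ be a complementary series.

(a) If $\pi$ is tempered, then $\pi\otimes\pi_{\tau,\beta}\cong\pi\otimes\pi_{\tau,\rho}$.

(b) If $\pi$ is non-tempered with parameter $(\sigma,\alpha)$, then
$$\pi\otimes\pi_{\tau,\beta}\ \cong\ (\pi\otimes\pi_{\tau,\rho})\ \oplus\bigoplus_{0\le k<\rho-\alpha-\beta}\pi_{J_k(\pi)\otimes\tau,\ \alpha+\beta+k}.$$
For these $k$ and every irreducible $\eta\subset J_k(\pi)\otimes\tau$, the representation $I(\eta,\alpha+\beta+k)$ is irreducible and unitarizable.

Combined with [AL], this gives the explicit direct integral decomposition for $\mathrm{Spin}(n,1)$ whenever one factor is a complementary series.

Finally, define the *truncated character*
$$\chi(\pi)=\sum_{\alpha+k<\rho}[J_k(\pi)]\,q^{\alpha+k}.$$
Its coefficients lie in the representation ring of $M$. When multiplying such expressions, we set $q^\mu=0$ for $\mu\ge\rho$.

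**Theorem 3.** Let $\pi_1,\dots,\pi_r$ be non-tempered irreducible unitary representations. Then $\Pi=\bigotimes\pi_i$ is the direct sum of a tempered representation and finitely many non-tempered irreducible representations $\pi'$. Their multiplicities $m(\pi')$ are uniquely determined by
$$\sum_{\pi'}m(\pi')\chi(\pi')=\prod_{i=1}^r\chi(\pi_i).$$
Every bounded intertwining operator $S:\Pi\to\pi'$ is given on products of smooth vectors by
$$(Sv)(x)=(\mathsf Dv)(x,\dots,x),\qquad x\in\bar N,$$
where $\mathsf D$ is a homogeneous, left-invariant, matrix-valued differential operator on $\bar N^r$.

If a factor is tempered, so is the product. Thus Theorem 3 gives the non-tempered part of every finite tensor product of irreducible unitary representations. Together with Theorem 1, it shows that the bounded bidifferential operators asked for in [Z] exist, and it counts those with non-tempered target.

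I do not give closed formulas for these operators. Nor do I compute the multiplicities of discrete series inside $\pi\otimes\pi_{\tau,\rho}$, which is the principal series problem of [M1, AL].

**Method and credit.** Restriction to the diagonal as a source of discrete components appears in Neretin [Ne] and in [Z]; see [MØZ] for its analogue in branching to subgroups. Relating asymptotics to $\mathfrak n$-coinvariants is an idea of Casselman; see [HS, W]. The tempered part is identified here by the polar decomposition of an unbounded intertwining operator. That operator is built from a $P$-semi-invariant operator of the type introduced by Duflo and Moore [DM].

## 2. Standard facts

We use the following results; see [Kn, W] unless another source is given.

**(F1) Langlands classification.** If $\sigma$ is irreducible and $\operatorname{Re}\mu<\rho$, then $I(\sigma,\mu)$ has a unique irreducible submodule. This submodule is non-tempered, and it is the image of the absolutely convergent Knapp–Stein integral on $I(\sigma^w,2\rho-\mu)$. Every non-tempered irreducible representation arises from exactly one pair $(\sigma,\mu)$. If it is unitarizable, then $\mu\in[0,\rho)$ and $\sigma^w\cong\sigma$.

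**(F2) Casselman–Wallach and Casselman–Osborne.** A morphism of Harish-Chandra modules extends to a continuous map, with closed range, between their smooth globalizations of moderate growth. Every Harish-Chandra module is finitely generated over $U(\mathfrak n)$.

**(F3) Temperedness [CHH].** A unitary representation is tempered if the matrix coefficients of a dense subspace lie in $L^{2+\varepsilon}(G)$ for all $\varepsilon>0$. In a tempered representation, $K$-finite or smooth vectors satisfy
$$\langle\pi(a_{-t})v,v'\rangle=O\big((1+t)e^{-\rho t}\big),\qquad t\ge0.$$
The smooth case follows by summing the estimate of [CHH] over $K$-types. Unitary induction from the amenable group $P$ gives tempered representations.

**(F4) Howe–Moore [HM].** The matrix coefficients of a nontrivial irreducible unitary representation vanish at infinity.

**(F5) Noncompact picture.** For real $\mu$ and $f\in I(\sigma,\mu)$,
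$$|f(x)|\le C(1+|x|)^{-2\mu}\sup_K|f|,\qquad x\in\bar N.$$
Haar measures can be normalized so that $\int_Kf=\int_{\bar N}f$ on $I(1,2\rho)$, and this integral is $G$-invariant. Integrating the pointwise inner product gives an invariant sesquilinear pairing $(f,h)$ between $I(\sigma,\mu)$ and $I(\sigma,2\rho-\mu)$. Extension by zero embeds $C_c^\infty(\bar N,V_\sigma)$ in $I(\sigma,\mu)$.

We also use an elementary fact. If a finite sum $\sum_\mu p_\mu(t)e^{\mu t}$ with polynomial coefficients is $o(e^{ct})$ as $t\to+\infty$, then $p_\mu=0$ whenever $\operatorname{Re}\mu\ge c$.

## 3. Taylor coefficients and the proof of Theorem 3

### 3.1. One representation

Let $(\pi,\mathcal H)$ have parameter $(\sigma,\alpha)$. Write $U(\mathfrak g)_j$ for the $j$-eigenspace of $\operatorname{ad}H$. An element $u\in U(\mathfrak g)_j$ acts on functions on $\bar N$ by a differential operator that is homogeneous of degree $j$. Thus
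$$(uv)_{k+j}=u\,v_k,\qquad (Hv)_k=(\alpha+k)v_k .$$

Put
$$\mathcal H^{(l)}=\{v\in\mathcal H^\infty:v_k=0\text{ for }k<l\}.$$
A vector $v$ lies in $\mathcal H^{(l)}$ exactly when $(uv)(1)=0$ for all $u\in\bigoplus_{j>-l}U(\mathfrak g)_j$. This space of $u$ is $\operatorname{Ad}(P)$-stable, so $\mathcal H^{(l)}$ is a closed $P$-submodule.

A polynomial in $H$ can remove $v_0,\dots,v_{k-1}$ without changing $v_k$. Since $\mathfrak n$ raises degrees, we obtain an isomorphism of $P$-modules
$$\mathcal H^{(k)}/\mathcal H^{(k+1)}\cong J_k(\pi)_{\alpha+k}.\tag{1}$$
By density, the $K$-finite vectors already map onto $J_k(\pi)$.

By (F2), the adjoint of the inclusion $\mathcal H^\infty\subset I(\sigma,\alpha)$ is a continuous surjection
$$T:I(\sigma,2\rho-\alpha)\to\mathcal H^\infty,\qquad\langle v,Th\rangle=(v,h).\tag{2}$$

**Lemma 4.** (a) There are sesquilinear forms $B_k$ on $\mathcal H^\infty$ such that, for $t\geq0$,
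$$\langle\pi(a_{-t})v,v'\rangle=\sum_{\alpha+k<\rho}e^{-(\alpha+k)t}B_k(v,v')+O(e^{-\rho t}).$$

(b) $B_k(v,\cdot)$ depends only on $v_k$. If it vanishes on the $K$-finite vectors, then $v_k=0$.

(c) For $\alpha+k<\rho$, we have $J_k(\pi)=U(\mathfrak n)_kV_\sigma$, where $V_\sigma$ is the space of constant polynomials.

The module $U(\mathfrak n)V_\sigma$ is an irreducible lowest weight $(\mathfrak g,M)$-module, because differentiation produces a nonzero constant in any nonzero submodule.

*Proof.* Write $v'=Th$ and $s=\rho-\alpha>0$. Then
$$\langle\pi(a_{-t})v,v'\rangle=e^{-\alpha t}\int_{\bar N}\langle v(\delta_{e^{-t}}x),h(x)\rangle\,dx .$$
The function $v$ is smooth, and it is bounded on $\bar N$ because $\alpha\ge0$. Hence
$$v(x)=\sum_{k<s}v_k(x)+O(|x|^s)\quad\text{on all of }\bar N.$$
By (F5), $h(x)=O((1+|x|)^{-2\rho-2s})$, so $(1+|x|)^sh(x)$ is integrable. This proves (a), with
$$B_k(v,Th)=\int_{\bar N}\langle v_k(x),h(x)\rangle\,dx .$$
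Uniqueness of the expansion shows that $B_k$ is well defined.

The last integral is continuous in $h$. If it vanishes for $K$-finite $h$, it vanishes on $C_c^\infty(\bar N,V_\sigma)$, and so $v_k=0$. This proves (b).

In (c), the inclusion $\supset$ follows from $J_0(\pi)=V_\sigma$ and $(uv)_k=uv_0$. For the converse, comparison of expansions gives
$$B_k(uv,v')=B_0(v,u^*v')\quad(u\in U(\mathfrak n)_k),\qquad B_k(v,v')=\overline{B_k(wv',wv)} .$$
By (b), every linear form on $J_k(\pi)$ is $B_k(\cdot,v')$ for some $v'$. Suppose it vanishes on $U(\mathfrak n)_kV_\sigma$. The two identities and (b) give $(wu^*v')(1)=0$ for all $u\in U(\mathfrak n)_k$. The elements $\operatorname{Ad}(w)u^*$ exhaust $U(\bar{\mathfrak n})_{-k}$, so $(wv')_k=0$. The second identity now gives $B_k(\cdot,v')=0$. ∎

### 3.2. Several representations

Let $\pi_i$ have parameter $(\sigma_i,\alpha_i)$, and put $\alpha=\sum\alpha_i$. Let $V$ be the algebraic tensor product of the spaces of $K$-finite vectors of the $\pi_i$. For $\mathbf k=(k_1,\dots,k_r)$, let $v_{\mathbf k}\in\bigotimes J_{k_i}(\pi_i)$ be the Taylor term of $v\in V$ of multidegree $\mathbf k$.

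All exponents in Lemma 4 are nonnegative, so the expansions can be multiplied:
$$\langle\Pi(a_{-t})v,v'\rangle=\sum_{\mu<\rho}e^{-\mu t}C_\mu(v,v')+O(e^{-\rho t}),\qquad C_\mu=\sum_{\alpha+|\mathbf k|=\mu}B_{k_1}\otimes\dots\otimes B_{k_r}.\tag{3}$$
We claim that, for $\mu<\rho$,
$$C_\mu(v,V)=0\iff v_{\mathbf k}=0\text{ whenever }\alpha+|\mathbf k|=\mu.\tag{4}$$

In the $i$-th factor we have
$$B_k(v,Hv')=-B_k(Hv,v')=-(\alpha_i+k)B_k(v,v').$$
We can therefore isolate any one term of $C_\mu$ by applying to $v'$ a polynomial in the $r$ operators $H$ acting on the separate factors. Lemma 4(b) then gives (4).

The same operators, applied to $v$, show that the finitely many $v_{\mathbf k}$ in (4) can be prescribed independently. Writing $\ker$ for the left kernel, we get an isomorphism of $M$-modules
$$V/\ker C_\mu\cong\bigoplus_{\alpha+|\mathbf k|=\mu}\ \bigotimes_iJ_{k_i}(\pi_i).\tag{5}$$

*Proof of Theorem 3.* Fix an integer $l\ge\rho$. Let $V_0$ be the kernel of the $(\mathfrak g,K)$-map
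$$V\to\operatorname{ind}\Big(\bigotimes_i\mathcal H_i^\infty/\mathcal H_i^{(l)}\Big),\qquad v\mapsto\big(g\mapsto[\Pi(g)^{-1}v]\big).$$
By (1), $V/V_0$ has finite length. The vectors of $V$ are analytic, so the closure $\overline{V_0}$ is $G$-stable.

By (3) and (4), matrix coefficients of vectors in $V_0$ are $O(e^{-\rho t})$ on $Ka_tK$. They therefore lie in $L^{2+\varepsilon}(G)$, and $\overline{V_0}$ is tempered. Its orthogonal complement contains a quotient of $V/V_0$ as a dense submodule, so that complement is a finite sum of irreducible representations. This proves the first assertion.

Let $Q$ be the projection onto the sum $\Pi'$ of the non-tempered summands. Since $\Pi'$ is admissible, $QV$ is its whole space of $K$-finite vectors. By (F3),
$$\langle\Pi(a_{-t})v,v'\rangle=\langle\Pi'(a_{-t})Qv,Qv'\rangle+O\big((1+t)e^{-\rho t}\big).$$
Apply Lemma 4 to each summand of $\Pi'$ and compare with (3). It follows that the class of $V/\ker C_\mu$ is the coefficient of $q^\mu$ in $\sum m(\pi')\chi(\pi')$. By (5), it is also the coefficient of $q^\mu$ in $\prod\chi(\pi_i)$.

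If $\pi'$ has parameter $(\eta,\gamma)$, the lowest term of $\chi(\pi')$ is $[\eta]q^\gamma$. By (F1), the truncated characters are therefore linearly independent. So the identity determines the multiplicities.

Finally, a nonzero $S$ is a multiple of the projection onto a copy of $\pi'$ in $\Pi'$. The same comparison shows that $C_\gamma(v,V)=0$ implies $(Sv)(1)=0$. By (4), $(Sv)(1)$ is a linear function of the Taylor terms of $v$ of total degree $\gamma-\alpha$. It thus equals $(\mathsf Dv)(1,\dots,1)$ for a left-invariant operator $\mathsf D$ of that degree. Continuity extends this identity to products of smooth vectors, and $\bar N$-equivariance gives it at every $x$. ∎

## 4. Two results on the restriction to $P$

In this section $(\pi,\mathcal H)$ is any nontrivial irreducible unitary representation. Fix an integer $b>4\rho$. Let $\mathcal D=\mathfrak n^b\mathcal H^\infty$ be the span of the vectors $X_1\cdots X_bv$, with $X_i\in\mathfrak n$ and $v\in\mathcal H^\infty$. This space is $P$-stable.

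It is also dense in $\mathcal H$. Indeed, suppose $v'\perp\mathcal D$, and take $0\ne X\in\mathfrak n$ and $v\in\mathcal H^\infty$. The function $t\mapsto\langle\pi(\exp tX)v,v'\rangle$ has vanishing $b$-th derivative, and it tends to zero by (F4). So it is zero, and $v'=0$.

### 4.1. A semi-invariant operator

Define $d(g)\ge0$ by $g\in Ka_{d(g)}K$.

**Lemma 5.** There are constants $C(v)$, for $v\in\mathcal D$, such that
$$|\langle v,\pi(g)v'\rangle|\le C(v)C(v')\,e^{-b\,d(g)/2}\qquad(v,v'\in\mathcal D,\ g\in P).$$

*Proof.* Choose a closed ball $\Omega\subset\bar N$, centred at $1$, so large that $G=\Omega P\cup w\Omega P$. Write $g=\kappa_1a_d\kappa_2$ with $\kappa_i\in K$. Since $g\in P$, we have
$$z:=a_{-d/2}\kappa_1^{-1}P=a_{d/2}\kappa_2P .$$
The corresponding point for $g^{-1}=(\kappa_2^{-1}w)a_d(w^{-1}\kappa_1^{-1})$ is $w^{-1}z$. The assertion is symmetric under $(g,v,v')\mapsto(g^{-1},v',v)$. We may therefore assume that $z=yP$ with $y\in\Omega$.

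Then
$$h:=a_{-d/2}\kappa_1^{-1}=y\,a_{-d/2}\,p,\qquad p=(\delta_{e^{-d/2}}y)^{-1}\kappa_1^{-1}.$$
Here $p$ lies in the fixed compact set $P\cap\Omega^{-1}K$. Hence $\operatorname{Ad}(h)X=O(e^{-d/2})$ for $X\in\mathfrak n$.

By linearity, assume $v=u\tilde v$ with $u=X_1\cdots X_b$. In the finite-dimensional space of elements of $U(\mathfrak g)$ of order at most $b$, we have $\operatorname{Ad}(h)u=O(e^{-bd/2})$. Split this element as $u_++u_-$, according to nonnegative and negative $\operatorname{ad}H$-weights. Then
$$\pi(a_{-d}\kappa_1^{-1})v=\pi(a_{-d/2})(u_++u_-)\pi(a_{-d/2})\pi(\kappa_1^{-1})\tilde v
=\big(u'_+\pi(a_{-d})+\pi(a_{-d})u'_-\big)\pi(\kappa_1^{-1})\tilde v,$$
where $u'_\pm=\operatorname{Ad}(a_{\mp d/2})u_\pm$. Both $u'_+$ and $u'_-$ are still $O(e^{-bd/2})$.

Pair this with $\pi(\kappa_2)v'$, and move $u'_+$ to the other side of the inner product. The result is bounded by $C_ue^{-bd/2}\|\tilde v\|_b\|v'\|_b$, where $\|\cdot\|_b$ is a $K$-invariant Sobolev norm of order $b$. ∎

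**Proposition 6.** For $0<s\le\rho$, there is a positive, injective, self-adjoint operator $D$ on $\mathcal H$, with core $\mathcal D$, such that
$$D\pi(p)=e^{s\,t(p)}\pi(p)D\qquad(p\in P).\tag{6}$$
In particular, $D\mathcal D$ is dense in $\mathcal H$.

*Proof.* Choose a sequence $e_i\in\mathcal D$ with dense span, and numbers $c_i>0$ with $\sum c_iC(e_i)^2<\infty$. Using left Haar measure on $P$, put
$$\mathcal Q(v)=\sum_ic_i\int_P|\langle v,\pi(p)e_i\rangle|^2e^{2s\,t(p)}\,dp\ \in[0,\infty].$$

We have $|t(p)|\le d(p)$. Left Haar measure on $P$ projects to the invariant measure on $G/K$, whose volume growth is $e^{2\rho d}$. Since $b-2s>2\rho$, Lemma 5 shows that $\mathcal Q$ is finite on $\mathcal D$.

Clearly $\mathcal Q(v)>0$ for $v\neq0$, and
$$\mathcal Q(\pi(p)v)=e^{2s\,t(p)}\mathcal Q(v).$$
By Fatou's lemma, $\mathcal Q$ is lower semicontinuous. It is thus a closed form on the subspace where it is finite.

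So $\mathcal Q|_{\mathcal D}$ is closable, and its closure is a restriction of $\mathcal Q$. This closure equals $\|Dv\|^2$ for a unique positive self-adjoint operator $D$. The operator $D$ is injective and has core $\mathcal D$. Uniqueness and the $P$-stability of $\mathcal D$ give (6). ∎

### 4.2. Exponents

By (F2), $E_\pi=\mathcal H^\infty/\overline{\mathcal D}$ is a finite-dimensional $P$-module, where the closure is now taken in $\mathcal H^\infty$. Let $E_{\pi,\mu}$ denote its generalized $H$-eigenspaces.

**Lemma 7.** Let $v\in\mathcal H^\infty$ and $c\in\mathbb R$. Suppose that
$$\langle\pi(a_{-t})v,v'\rangle=O\big((1+t)e^{-ct}\big)\quad\text{for every }v'\in\mathcal H^\infty.$$
Then $v$ has zero component in $E_{\pi,\mu}$ whenever $\operatorname{Re}\mu<c$.

*Proof.* Let $\operatorname{Re}\mu<c$, and let $\xi\in E_\pi^*$ vanish on all generalized eigenspaces other than $E_{\pi,\mu}$. Choose $\phi\in C_c^\infty(\bar N)$ with integral $1$.

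There is $\psi\in C_c^\infty(P)$ such that $\int\psi(p)p^{-1}dp$ is the identity on $E_\pi$. Indeed, such integrals form a subspace of the finite-dimensional space $\operatorname{End}E_\pi$, and they approximate the identity. Thus, for $z\in\mathcal H^\infty$,
$$\int\phi(x)\,\xi(\pi(x)^{-1}z)\,dx=\iint\phi(x)\psi(p)\,\xi(\pi(xp)^{-1}z)\,dp\,dx .$$
As $\bar NP$ is open in $G$, this functional of $z$ is a distribution vector smoothed by a function in $C_c^\infty(G)$. It therefore equals $\langle z,v'\rangle$ for some $v'\in\mathcal H^\infty$. Consequently
$$\langle\pi(a_{-t})v,v'\rangle=\int\phi(x)\,\xi\big(\pi(a_{-t})\pi(\delta_{e^{-t}}x)^{-1}v\big)\,dx
=\xi(\pi(a_{-t})v)+O\big(e^{-(\operatorname{Re}\mu+1/2)t}\big).$$
Here we used that $\pi(\delta_{e^{-t}}x)^{-1}v-v=O(e^{-t})$ in $\mathcal H^\infty$.

The main term is $e^{-\mu t}$ times a polynomial with constant term $\xi(v)$. The hypothesis forces this polynomial to vanish. ∎

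## 5. Proof of Theorem 2

Let $\mathcal K$ be the Hilbert space of $\pi_{\tau,\beta}$. Put $\Pi=\pi\otimes\pi_{\tau,\beta}$ and $s=\rho-\beta$. Let $W=\mathcal H^\infty\otimes V_\tau$, with the $P$-action $\pi\otimes\tau_\beta$, written $p\cdot z$.

### Step 1. A function model

Since $I(\tau,\beta)$ is irreducible, the map $T:I(\tau,2\rho-\beta)\to I(\tau,\beta)$ of (2) is a topological isomorphism. By Schur's lemma it is a multiple of the Knapp–Stein integral. In the compact picture it is therefore convolution with a finite matrix-valued measure on $K$, and so it is bounded on $L^2$.

Identify both induced spaces with functions on $K$. Then
$$\|f\|_{L^2}^2=\langle f,Tf\rangle_{\mathcal K}\le\|f\|_{\mathcal K}\,(Tf,f)^{1/2}\le C\|f\|_{\mathcal K}\|f\|_{L^2}.$$
Thus $\mathcal K$ maps boundedly to $L^2(K,V_\tau)$. This map is injective, because it is $K$-equivariant and injective on $K$-finite vectors.

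Let
$$\mathcal L=\{F\in L^2(K,\mathcal H\otimes V_\tau):F(\kappa m)=m^{-1}\cdot F(\kappa)\}.$$
Extending $F$ to $G$ by means of $\pi\otimes\tau_\mu$ defines a representation $L_\mu$ of $G$ on $\mathcal L$ by bounded operators. Consider the formula
$$j(v\otimes f)(\kappa)=\pi(\kappa)^{-1}v\otimes f(\kappa).$$
It identifies $\pi\otimes\pi_{\tau,\rho}$ unitarily with $L_\rho$, which is tempered by (F3). It also defines a bounded injection $j:\mathcal H\otimes\mathcal K\to\mathcal L$ that intertwines $\Pi$ with $L_\beta$.

The same formula identifies $\mathcal H^\infty\widehat\otimes I(\tau,\beta)$ with $\mathcal V=\operatorname{ind}W$. The norm of $\mathcal K$ is dominated by an $L^2$-Sobolev norm on $K$. Hence $j^{-1}$ embeds $\mathcal V$ continuously and densely in $\mathcal H\otimes\mathcal K$. We regard $\mathcal V$ as a subspace in this way.

### Step 2. A copy of $\pi\otimes\pi_{\tau,\rho}$

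Take $D$ from Proposition 6, and write $D$ also for $D\otimes1$ on $\mathcal H\otimes V_\tau$. It commutes with $M$. Acting pointwise, it therefore defines an injective self-adjoint operator $\tilde D$ on $\mathcal L$.

By (6), $D$ intertwines the $P$-actions $\pi\otimes\tau_\beta$ and $\pi\otimes\tau_\rho$. Hence $\tilde DL_\beta(g)=L_\rho(g)\tilde D$. It follows that
$$R=\tilde D\circ j$$
is a closed injective operator intertwining the unitary representations $\Pi$ and $L_\rho$. Let $\mathcal T\subset\mathcal H\otimes\mathcal K$ be the closure of its domain. This subspace is $G$-stable.

For $\phi\in C^\infty(K)$ and $z\in\mathcal H\otimes V_\tau$, put
$$F_{\phi,z}(\kappa)=\int_M\phi(\kappa m)\,m\cdot z\,dm .$$
This is the orthogonal projection of $\phi\otimes z$ onto $\mathcal L$. If $z\in\mathcal D\otimes V_\tau$, then $F_{\phi,z}$ lies in $\mathcal V$ and in the domain of $R$, and $RF_{\phi,z}=F_{\phi,Dz}$. Since $D\mathcal D$ is dense, $R$ has dense range.

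The partial isometry in the polar decomposition of $R$ is therefore a unitary map $\mathcal T\to\mathcal L$. By uniqueness of the polar decomposition, it is $G$-equivariant. Thus
$$\mathcal T\cong\pi\otimes\pi_{\tau,\rho}.\tag{7}$$
It remains to compute $\mathcal T^\perp$.

### Step 3. Vectors orthogonal to $\mathcal T$

Let $E=E_\pi\otimes\tau_\beta$, a finite-dimensional quotient of $W$. Its generalized $H$-eigenspaces are $E_\mu=E_{\pi,\mu-\beta}\otimes V_\tau$.

Let $\zeta\in\mathcal T^\perp$ be $K$-finite. Compose $F\mapsto\langle F,\zeta\rangle$ with the $M$-averaging map $C^\infty(K,W)\to\mathcal V$. The resulting functional is continuous and involves only finitely many $K$-types. By the Peter–Weyl theorem it has the form
$$F\mapsto\int_K\Theta(\kappa)(F(\kappa))\,d\kappa,$$
where $\Theta$ is smooth and $M$-equivariant, with values in a finite-dimensional subspace of the continuous dual of $W$.

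Since $\zeta\perp F_{\phi,z}$ for all $z\in\mathcal D\otimes V_\tau$, the values of $\Theta$ lie in $E^*$. Extend $\Theta$ to $G$ by $\Theta(gp)(z)=e^{-2\rho\,t(p)}\Theta(g)(p\cdot z)$. By (F5),
$$\langle F,\zeta\rangle=\int_{\bar N}\Theta(x)(F(x))\,dx\qquad(F\in\mathcal V).\tag{8}$$

**Claim.** For every $x\in\bar N$, the functional $\Theta(x)$ vanishes on $E_\mu$ whenever $\operatorname{Re}\mu\ge\rho$.

Suppose not. Let $c\ge\rho$ be the largest real part of a $\mu$ such that some $\Theta(x)$ is nonzero on $E_\mu$.

Take $v\in\mathcal H^\infty$, $f\in C_c^\infty(\bar N,V_\tau)$ and $\phi\in C_c^\infty(\bar N)$. Let $F\in\mathcal V$ correspond to $v\otimes f$, so that $F(x)=\pi(x)^{-1}v\otimes f(x)$. For $t\ge0$, define
$$F_t=e^{\rho t}\int_{\bar N}\phi(y)\,\Pi(ya_t)F\,dy\ \in\mathcal V .$$

*The vectors $F_t$ are bounded in $\mathcal H\otimes\mathcal K$.* Put $\Phi(y)=\langle\Pi(y)F,F\rangle$. By (2),
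$$|\Phi(y)|\le\|v\|^2\int_{\bar N}|f(x)|\,|(T^{-1}f)(yx)|\,dx .$$
By (F5), $(T^{-1}f)(x)=O((1+|x|)^{-2\rho-2s})$, which is integrable. So $\Phi\in L^1(\bar N)$. Young's inequality now gives
$$\|F_t\|^2=e^{2\rho t}\iint\phi(y)\overline{\phi(y')}\,\Phi\big(\delta_{e^t}(y'^{-1}y)\big)\,dy\,dy'\le\|\phi\|_2^2\,\|\Phi\|_1 .$$

*They tend weakly to zero.* A change of variables gives
$$F_t(x)=e^{-\rho t}\int_{\bar N}\phi\big(x\,\delta_{e^{-t}}y^{-1}\big)\;a_t\cdot F(y)\,dy .\tag{9}$$
These functions are supported in a fixed compact subset of $\bar N$, and they are uniformly $O(e^{(\beta-\rho)t})$ in $\mathcal H\otimes V_\tau$. Thus $jF_t\to0$ in $\mathcal L$. Since $j$ is injective, $j^*$ has dense range. Together with boundedness, this gives weak convergence to zero. In particular, $\langle F_t,\zeta\rangle\to0$.

*This contradicts the choice of $c$.* Put $\xi=\int\phi(x)\Theta(x)\,dx$ and $z=\int F(y)\,dy$. In (9) we have $\phi(x\,\delta_{e^{-t}}y^{-1})=\phi(x)+O(e^{-t})$. Substitution into (8) gives
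$$e^{\rho t}\langle F_t,\zeta\rangle=\xi(a_t\cdot z)+O\big(e^{(c-1/2)t}\big).$$
As $c\ge\rho$, the exponential polynomial $\xi(a_t\cdot z)$ is $o(e^{ct})$. Hence $\xi$ vanishes on the $E_\mu$-component of $z$ whenever $\operatorname{Re}\mu=c$.

By using approximate identities for $\phi$ and $f$, we can make $\xi$ approach any $\Theta(x)$, and $z$ approach any pure tensor in $W$. So every $\Theta(x)$ vanishes on every $E_\mu$ with $\operatorname{Re}\mu=c$. This contradiction proves the claim, including the borderline case $\operatorname{Re}\mu=\rho$.

### Step 4. Identification of $\mathcal T^\perp$

If $\pi$ is tempered, put $W_0=W$. Otherwise, let $l\ge0$ be the least integer with $\alpha+\beta+l\ge\rho$, and put $W_0=\mathcal H^{(l)}\otimes V_\tau$.

Apply Lemma 7 with $c=s\le\rho$. Its hypothesis holds for all $v\in\mathcal H^\infty$ in the first case, by (F3). It holds for all $v\in\mathcal H^{(l)}$ in the second case, by Lemma 4. Thus the image of $W_0$ in $E$ lies in $\bigoplus_{\operatorname{Re}\mu\ge\rho}E_\mu$.

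By the claim and (8), every $K$-finite vector of $\mathcal T^\perp$ is orthogonal to $\operatorname{ind}W_0$. Such vectors are dense in $\mathcal T^\perp$, so
$$\operatorname{ind}W_0\subset\mathcal T.\tag{10}$$
If $\pi$ is tempered, this gives $\mathcal T^\perp=0$, and (7) proves part (a).

Now let $\pi$ be non-tempered. Let $V\subset\mathcal V$ be the algebraic tensor product of the spaces of $K$-finite vectors, as in §3.2. It is dense in $\mathcal V$. We claim that
$$V\cap\mathcal T=V\cap\operatorname{ind}W_0 .\tag{11}$$

One inclusion is (10). For the other, let $v\in V\cap\mathcal T$. Since $\mathcal T$ is tempered, (F3) and (3) give $C_\mu(v,V)=0$ for all $\mu<\rho$. By (4), $v_{(k,0)}=0$ for $k<l$. This says exactly that $(jv)(1)\in W_0$. The same applies to all $K$-translates of $v$, which proves (11).

The map $\mathcal V\to\operatorname{ind}(W/W_0)$ is continuous and surjective, and its target is admissible. So it maps $V$ onto the space $\operatorname{ind}(W/W_0)_K$ of $K$-finite vectors. By (11),
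$$V/(V\cap\mathcal T)\cong\operatorname{ind}(W/W_0)_K .$$
Orthogonal projection embeds this admissible module densely in $\mathcal T^\perp$. It is therefore the Harish-Chandra module of $\mathcal T^\perp$.

Being unitary and of finite length, this module is semisimple. It is thus the direct sum of the graded pieces of any filtration. By (1),
$$(\mathcal T^\perp)_K\cong\bigoplus_{0\le k<l}I\big(J_k(\pi)\otimes\tau,\ \alpha+\beta+k\big)_K .$$

Let $\eta\subset J_k(\pi)\otimes\tau$ be irreducible, with $k<l$. Then $I(\eta,\alpha+\beta+k)$ is unitarizable and semisimple. Since $\alpha+\beta+k<\rho$, it has a unique irreducible submodule by (F1). Hence it is irreducible. Together with (7), this proves part (b). ∎

## 6. Proof of Theorem 1

For a unitary representation $\eta$ of $M$, put $\Lambda(\eta)=\operatorname{Ind}_{MA}^G\eta$, with $A$ acting trivially. The following observation is in the spirit of [M1].

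**Lemma 8.** $\operatorname{Ind}_M^G\eta$ is the direct sum of countably infinitely many copies of $\Lambda(\eta)$.

*Proof.* By induction in stages,
$$\operatorname{Ind}_M^P\eta\cong\int^\oplus_{\mathbb R}\operatorname{Ind}_{MA}^P(\eta\otimes e^{i\lambda t})\,d\lambda .$$
Every integrand acts on $L^2(N)\otimes V_\eta$. Let $\Delta$ be the positive $M$-invariant Laplacian along the centre of $N$. It is injective and self-adjoint, it commutes with $MN$, and $A$ rescales it by a nontrivial character. For a suitable real constant $c$, the unitaries $\Delta^{ic\lambda}$ therefore identify all the integrands with the one for $\lambda=0$. They depend strongly continuously on $\lambda$. Now induce from $P$ to $G$. ∎

**Two factors.** A unitary principal series is a finite sum of irreducible tempered representations. Theorem 2(a) therefore gives
$$\pi_{\eta,\rho}\otimes\pi_{\tau,\beta}\cong\pi_{\eta,\rho}\otimes\pi_{\tau,\rho}\tag{12}$$
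for every complementary series $\pi_{\tau,\beta}$. We also have $J_k(\pi_{\sigma_1,\alpha_1})=\mathcal P_k\otimes\sigma_1$. Theorem 2(b) and (12) now prove the decomposition for $r=2$.

The group $G$ has an open orbit of full measure on $G/P\times G/P$, with stabilizer $MA$. Since $\sigma_2^w\cong\sigma_2$, this gives Mackey's isomorphism
$$\pi_{\sigma_1,\rho}\otimes\pi_{\sigma_2,\rho}\cong\Lambda(\sigma_1\otimes\sigma_2).\tag{13}$$
By Lemma 8, $\Lambda(\sigma)$ has the same irreducible subrepresentations as $\operatorname{Ind}_M^G\sigma=(L^2(G)\otimes V_\sigma)^M$. The discrete part of $L^2(G)$ is $\bigoplus\pi'\otimes\pi'^*$, summed over the discrete series. So these subrepresentations are exactly the discrete series $\pi'$ with $\operatorname{Hom}_M(\sigma,\pi')\neq0$.

**More factors.** Let $r\ge3$, and assume the theorem for $r-1$ factors. Put $\Pi^0=\bigotimes_{i=1}^r\pi_{\sigma_i,\rho}$. Tensor the decomposition for $r-1$ factors with $\pi_{\sigma_r,\alpha_r}$.

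By (12), the tempered summand becomes $\Pi^0$. To each of the other summands, apply the case of two factors, together with
$$\mathcal P_k(\bar N^{r-1})=\bigoplus_{i+j=k}\mathcal P_i(\bar N^{r-2})\otimes\mathcal P_j(\bar N).$$
We obtain the asserted sum of complementary series, plus finitely many extra terms $\Lambda(\sigma\otimes\mathcal P_i(\bar N^{r-2}))$. It remains to show that $\Pi^0$ absorbs these extra terms.

We have $\pi_{\sigma_i,\rho}|_{MA}\cong L^2(\bar N)\otimes\sigma_i$. Polar coordinates give $L^2(\bar N^{r-2})\cong L^2(A)\otimes L^2(\Sigma)$, where $\Sigma$ is an $M$-invariant unit sphere in $\bar N^{r-2}$. Hence, by (13),
$$\Pi^0\cong\operatorname{Ind}_{MA}^G\big(\sigma\otimes L^2(\bar N^{r-2})\big)\cong\operatorname{Ind}_M^G\big(\sigma\otimes L^2(\Sigma)\big).$$
Restriction embeds each $\mathcal P_i(\bar N^{r-2})$ in $L^2(\Sigma)$. By Lemma 8, $\Pi^0$ therefore contains infinitely many copies of each extra term. Adding these terms does not change its equivalence class. ∎

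## References

[AL] S. Afentoulidis-Almpanis and G. Liu, *Tensor product decomposition for rank-one spin groups I: unitary principal series representations*, arXiv:2502.19968.

[CHH] M. Cowling, U. Haagerup and R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988), 97–110.

[D] V. K. Dobrev, G. Mack, V. B. Petkova, S. G. Petrova and I. T. Todorov, *Harmonic Analysis on the $n$-Dimensional Lorentz Group and Its Application to Conformal Quantum Field Theory*, Lecture Notes in Physics 63, Springer, 1977.

[DM] M. Duflo and C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. 21 (1976), 209–243.

[HM] R. Howe and C. C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979), 72–96.

[HS] H. Hecht and W. Schmid, *Characters, asymptotics and $\mathfrak n$-homology of Harish-Chandra modules*, Acta Math. 151 (1983), 49–151.

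[Kn] A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton University Press, 1986.

[Ko] B. Kostant, *On the existence and irreducibility of certain series of representations*, Bull. Amer. Math. Soc. 75 (1969), 627–642.

[M1] R. P. Martin, *On the decomposition of tensor products of principal series representations for real-rank one semisimple groups*, Trans. Amer. Math. Soc. 201 (1975), 177–211.

[M2] R. P. Martin, *Tensor products for the de Sitter group*, Trans. Amer. Math. Soc. 284 (1984), 795–814.

[MØZ] J. Möllers, B. Ørsted and G. Zhang, *Invariant differential operators on H-type groups and discrete components in restrictions of complementary series of rank one semisimple groups*, arXiv:1402.1717.

[Na] M. A. Naimark, *Decomposition of a tensor product of irreducible representations of the proper Lorentz group into irreducible representations III*, Trudy Moskov. Mat. Obšč. 10 (1961), 181–216.

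[Ne] Yu. A. Neretin, *Boundary values of holomorphic functions and some spectral problems for unitary representations*, arXiv:funct-an/9711005.

[P] L. Pukánszky, *On the Kronecker products of irreducible representations of the $2\times2$ real unimodular group I*, Trans. Amer. Math. Soc. 100 (1961), 116–152.

[PSS] J. Penedones, K. Salehi Vaziri and Z. Sun, *Hilbert space of quantum field theory in de Sitter spacetime*, arXiv:2301.04146.

[R] J. Repka, *Tensor products of unitary representations of $SL_2(\mathbb R)$*, Amer. J. Math. 100 (1978), 747–774.

[W] N. R. Wallach, *Real Reductive Groups I, II*, Academic Press, 1988 and 1992.

[Z] G. Zhang, *Tensor products of complementary series of rank one Lie groups*, arXiv:1402.2950.
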